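\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\newcommand{\prt}{\partial}
\begin{document}
\baselineskip 16pt

\begin{titlepage}
\vspace*{30mm}
\begin{center}
{\Large\bf Entropy product and central charges\\[2mm] of black holes in general 3D gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}

\begin{abstract}
The thermodynamics method extracts central charges from the inner and outer horizons of a black hole. In three dimensions it has been tested on particular solutions. We derive it for all stationary axisymmetric black holes with two regular horizons, in any covariant theory with higher derivatives, matter fields and a gravitational Chern-Simons term, and with no assumption on the asymptotics. If the horizons have different angular velocities, $c_L-c_R$ equals the Chern-Simons coefficient, $c_L+c_R$ is given by the on-shell action between the horizons, and both are constant on every connected family of solutions. It follows that the entropy product is mass independent if and only if the Chern-Simons coefficient vanishes and the horizons do not corotate. The second condition cannot be dropped, as a black hole of new massive gravity shows. For Einstein gravity with scalars and any potential we also prove that asymptotically AdS$_3$ black holes obey $S^+S^-\le\pi^2\ell|J|/G$, with equality only for BTZ. Exact hairy solutions show that a mass independent product can give any positive central charge below the Brown-Henneaux value.
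\end{abstract}
\end{titlepage}

\section{Introduction}
Three-dimensional (3D) gravity is the setting in which the relation between black holes and conformal field theory (CFT) is best understood. The asymptotic symmetries of AdS$_3$ form two Virasoro algebras \cite{BH}, and the Cardy formula accounts for the entropy of the BTZ black hole \cite{BTZ,Strominger}. Many deformations of the Einstein theory are known. They include topologically massive gravity (TMG) \cite{DJT}, which contains a gravitational Chern-Simons (CS) term, new massive gravity (NMG) \cite{BHT}, and the minimal, generalized minimal (GMMG) and exotic massive gravities \cite{CSlike}. These theories have further solutions, such as the warped AdS$_3$ (WAdS$_3$) black holes \cite{MCL,ALPSS}.

For many black holes the product $S^+S^-$ of the outer and inner entropies is \emph{universal}, meaning independent of the mass \cite{products}. The thermodynamics method of Chen and collaborators \cite{Chen,CZZZ} builds on this. It defines left and right temperatures and central charges from the data of the two horizons. Given the first laws, universality is equivalent to $T^+S^+=T^-S^-$ and to the equality of these central charges. The method does not say in which theories this happens, nor why its central charges should be independent of the state.

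In 3D these questions have been studied through examples. Detournay \cite{Detournay} showed that the BTZ product is universal in higher curvature theories without anomaly, and traced its mass dependence for the BTZ and warped black holes of TMG to the anomaly. Other solutions were treated in \cite{CZZZ,examples}. Mahdavian Yekta and Golchin \cite{YG} examined BTZ and warped black holes in NMG, Maxwell-Born-Infeld (MBI) gravity, GMMG and two exotic theories. They concluded that a universal product yields the central charge of the asymptotic symmetry algebra, and that in any 3D theory a mass dependent product signals $c_L\neq c_R$. All the metrics they used are locally homogeneous. Whether universality holds for all black holes of higher derivative 3D gravity was left open by Castro, Dehmami, Giribet and Kastor \cite{CDGK}.

Arguments that need no explicit solution are known for two-derivative theories in four dimensions. Ansorg and Hennig proved the area product formula in Einstein-Maxwell theory \cite{AH}. Goldstein, Jejjala and Nampuri showed that the product is constant on connected families of static Einstein-Maxwell-scalar black holes, and that on branches with no extremal limit it can lie above or below the extremal value \cite{GJN}. Noether charges have also been used to limit the number of inner horizons \cite{YY}.

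In this paper we settle the 3D problem for an arbitrary covariant Lagrangian and an arbitrary stationary axisymmetric solution with two regular horizons. We show that the central charges of the thermodynamics method always differ by the CS coefficient and cannot vary along a family of solutions. This gives a necessary and sufficient condition for universality. It also shows that each of the two conclusions of \cite{YG} needs an additional hypothesis, and we give a counterexample to each without it. Finally we prove a sharp upper bound on the product in Einstein-scalar gravity.

Our main tool is a conserved quadratic form on the Killing vectors. It is a covariant version, for any Lagrangian, of Cl\'ement's super angular momentum \cite{Clement,MCL}, and is related to the scaling charges used to obtain Smarr formulas in \cite{scaling}. The use of the fixed points of Killing vectors is in the spirit of equivariant localization \cite{BGS}. Our formula for $c_L+c_R$ extends the $c$-extremization of Kraus and Larsen \cite{KL} to inhomogeneous backgrounds.

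Section 2 specifies the theories and solutions and constructs the quadratic form. Section 3 derives the central charges and the universality criterion. Section 4 applies the results to massive gravity, and section 5 treats Einstein-scalar gravity. We conclude in section 6.

\section{General 3D gravity}
We consider the action
\be\label{action}
I=\int d^3x\sqrt{-g}\left[L+\frac{k}{96\pi}\,\epsilon^{\lambda\mu\nu}\Gamma^{\alpha}_{\lambda\beta}\Big(\prt_\mu\Gamma^\beta_{\alpha\nu}+\frac23\Gamma^\beta_{\mu\tau}\Gamma^\tau_{\nu\alpha}\Big)\right].
\ee
Here $L$ is any local scalar built from the metric, the volume form $\epsilon$, the curvature, a set of tensor fields $\psi$, and finitely many covariant derivatives. In TMG, $k=3/(\mu G)$. We write $\Phi=(g,\psi)$ and
\be\label{var}
\delta(L\epsilon)=\Big(-\frac12\mathcal E^{\mu\nu}\delta g_{\mu\nu}+E_\psi\,\delta\psi\Big)\epsilon+d\Theta(\delta\Phi),
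\ee
where the two-form $\Theta$ is local and covariant \cite{IW}. The field equations are $E_\psi=0$ and
\be\label{eom}
\mathcal E^{\mu\nu}+\frac{k}{24\pi}C^{\mu\nu}=0,\qquad C^{\mu\nu}=\epsilon^{\mu\alpha\beta}\nabla_\alpha P_\beta{}^\nu,\qquad P_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}.
\ee

All the theories of \cite{YG} belong to this class. An abelian potential $A$ is counted among the $\psi$, and a term $A\wedge dA$ is then part of $L$. In the first order models we split the spin connection as $\omega=\omega(e)+\mathcal K$, with $\omega(e)$ torsion free. The CS form of $\omega$ differs from that of $\omega(e)$ by covariant terms and an exact form, and the variation of the CS form of $\omega(e)$ gives the Cotton tensor. The dreibein converts $\mathcal K$ and the auxiliary one-forms into tensors $\psi$.

\subsection{Black holes with two horizons}
Let all fields be invariant under $\prt_t$ and $\eta=\prt_\varphi$, with $\varphi\sim\varphi+2\pi$. Following \cite{Clement}, we write the metric as
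\be\label{metric}
ds^2=\lambda_{ab}(\rho)\,dx^adx^b+\frac{d\rho^2}{\Delta},\qquad \Delta=-\det\lambda,\qquad x^a=(t,\varphi),
\ee
with $\lambda$ smooth and $\epsilon_{t\rho\varphi}=1$. A prime denotes $d/d\rho$. Let $\varepsilon$ be the antisymmetric matrix with $\varepsilon^{t\varphi}=1$, and put $X=\varepsilon\lambda$. This matrix is traceless and $X^2=\Delta$. The curvature is given by
\be\label{ricci}
R^a{}_b=-\frac12\big[(XX')'\big]^a{}_b,\qquad R^\rho{}_a=0,\qquad G^\rho{}_\rho=-\frac14\det\lambda'.
\ee

The horizons are two consecutive simple zeros $\rho_-<\rho_+$ of $\Delta$ at which $r^2\equiv\lambda_{\varphi\varphi}>0$. Near them we write $\lambda_{ab}dx^adx^b=-N^2dt^2+r^2(d\varphi+N^\varphi dt)^2$. The angular velocities, generators and temperatures are
\be\label{TO}
\Omega^\pm=-N^\varphi(\rho_\pm),\qquad \chi_\pm=\prt_t+\Omega^\pm\eta,\qquad T^\pm=\pm\frac{\Delta'(\rho_\pm)}{4\pi r_\pm}.
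\ee
Both temperatures are positive for an event horizon and a Cauchy horizon. Sections 2 and 3 also apply when $\Delta>0$ between the horizons, in which case both are negative. We set
\be
\varpi=\Omega^--\Omega^+,\qquad \beta_\pm=\pm\frac{\chi_\pm}{T^\pm},
\ee
and say that the horizons \emph{corotate} if $\varpi=0$.

The vector $\beta_+$ has surface gravity $2\pi$. Choose linear coordinates $y^1,y^2$ on the $(t,\varphi)$ plane with $\prt_1=\beta_+$. The metric is then smooth in the Kruskal coordinates
\be\label{kruskal}
U=\sqrt{\rho_+-\rho}\;e^{-2\pi y^1},\qquad V=\sqrt{\rho_+-\rho}\;e^{2\pi y^1},\qquad y^2,
\ee
and $\beta_+$ vanishes on the bifurcation circle $U=V=0$. The same construction applies at $\rho_-$. We call a solution \emph{regular} if the fields $\psi$ are also smooth at both circles, and $L$ is a smooth function of its arguments along the solution. A \emph{family} is a set of regular solutions of one theory that depend smoothly on parameters, also in the Kruskal charts. No boundary condition at infinity is imposed.

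Suppose that an abelian potential enters only through $F=dA$ and $A\wedge dA$, and that $\varpi\ne0$. Then it is enough that $F$ be invariant and smooth. Indeed $F(\chi_+,\chi_-)$ is constant because $dF=0$, and it vanishes on the circles, so we may take $A=A_a(\rho)dx^a$. The two additive constants in $A_a$ can be chosen so that $A(\chi_\pm)=0$ at $\rho_\pm$, which makes $A$ smooth at both circles. The angular momentum below refers to this choice.

The entropy of either horizon is \cite{IW,CSentropy}
\be\label{entropy}
S^\pm=S^\pm_W+\frac{\pi k}{12}\,r^3(N^\varphi)'\Big|_{\rho_\pm},
\ee
where $S_W$ is the Wald entropy of $L$.

\subsection{A conserved quadratic form}
We use two facts from the Noether charge formalism \cite{IW,offshell}. First, there is a local covariant one-form $Q[\xi]$, linear in the vector $\xi$, such that whenever $E_\psi=0$,
\be\label{noether}
\Theta(\pounds_\xi\Phi)-L\,\iota_\xi\epsilon=dQ[\xi]+\iota_{\mathcal E\xi}\,\epsilon,\qquad (\mathcal E\xi)^\mu=\mathcal E^{\mu\nu}\xi_\nu .
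\ee
Second, its integral over a bifurcation circle, oriented by $d\varphi$, is $\oint Q[\chi_\pm]=\pm T^\pm S_W^\pm$.

Let $u,v,\xi$ be constant linear combinations of $\prt_t$ and $\eta$. Then $\pounds_u\Phi=0$ and $\pounds_vQ[u]=0$, so Cartan's formula and (\ref{noether}) give
\be\label{dq}
d\big(\iota_vQ[u]\big)=L\,\epsilon(u,v,\cdot)+\epsilon(\mathcal Eu,v,\cdot).
\ee
For $u=v=\xi$ the Lagrangian drops out:
\be\label{dq2}
\nabla_\sigma\big(\iota_\xi Q[\xi]\big)=-\epsilon_{\sigma\tau\mu}\,\xi^\tau\mathcal E^{\mu\nu}\xi_\nu .
\ee

The Cotton tensor obeys a similar identity. Define $\tilde\xi$ by $\nabla_\mu\xi_\nu=\epsilon_{\mu\nu\lambda}\tilde\xi^\lambda$. The Killing identity $\nabla_\sigma\nabla_\mu\xi_\nu=R_{\nu\mu\sigma\tau}\xi^\tau$ and the 3D relation $R_{\mu\nu\sigma\tau}=\epsilon_{\mu\nu\alpha}\epsilon_{\sigma\tau\beta}G^{\alpha\beta}$ imply
\be\label{dxi}
\nabla_\sigma\tilde\xi^\alpha=-\epsilon_{\sigma\tau\beta}\,\xi^\tau G^{\beta\alpha}.
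\ee
The Leibniz rule gives $C^{\mu\nu}\xi_\nu=\epsilon^{\mu\alpha\beta}\nabla_\alpha(P_{\beta\nu}\xi^\nu)-G^{\mu\nu}\tilde\xi_\nu$. We contract this with $\epsilon_{\sigma\tau\mu}\xi^\tau$, and use $\pounds_\xi(P_{\beta\nu}\xi^\nu)=0$ in the first term and (\ref{dxi}) in the second. The result is
\be\label{cotton}
\epsilon_{\sigma\tau\mu}\,\xi^\tau C^{\mu\nu}\xi_\nu=\nabla_\sigma\Big(\frac12\tilde\xi^2-P(\xi,\xi)\Big).
\ee
Now define the symmetric bilinear form
\be\label{B}
B(u,v)=\iota_vQ[u]+\iota_uQ[v]+\frac{k}{24\pi}\big(2P(u,v)-\tilde u\cdot\tilde v\big).
\ee
By (\ref{dq2}) and (\ref{cotton}),
\be\label{dB}
\nabla_\sigma B(\xi,\xi)=-2\,\epsilon_{\sigma\tau\mu}\,\xi^\tau\Big(\mathcal E^{\mu\nu}+\frac{k}{24\pi}C^{\mu\nu}\Big)\xi_\nu .
\ee
Hence, on any solution, $B$ takes the same value at every point of spacetime.

It remains to identify its components. For $\xi=\eta$ the right side of (\ref{dB}) is the constraint that generates rotations, and its surface term is the angular momentum,
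\be\label{J}
J=-\pi B(\eta,\eta).
\ee
For $k=0$ this is the usual $J=-\oint Q[\eta]$, and the term proportional to $k$ is the CS contribution of \cite{MCL}.

In the coordinates (\ref{metric}) one has $\tilde\xi=\frac12X'\xi$. It follows that $\eta\cdot\tilde\eta=-\frac12r^4(N^\varphi)'$, and that $\tilde\chi_\pm=\pm2\pi T^\pm\eta/r_\pm$ on the corresponding bifurcation circle. There $\chi_\pm=0$, so $\iota_{\chi_\pm}Q[v]$ and $P(\chi_\pm,v)$ vanish for every $v$. Evaluating (\ref{B}) on the circle and comparing with (\ref{entropy}), we obtain
\be\label{Bhor}
B(\chi_\pm,\eta)=\pm\frac{T^\pm S^\pm}{2\pi},\qquad B(\chi_\pm,\chi_\pm)=-\frac{\pi k}{6}(T^\pm)^2 .
\ee

\section{Entropy product in general 3D gravity}
The same form $B$ appears at both horizons, and $\chi_--\chi_+=\varpi\eta$. Pairing this equation with $\eta$ and with $\chi_++\chi_-$ gives two Smarr-like relations, valid for every regular solution:
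\begin{align}
T^+S^++T^-S^-&=2\varpi J,\label{smarr1}\\
\varpi\,(T^+S^+-T^-S^-)&=\frac{\pi^2k}{3}\big[(T^+)^2-(T^-)^2\big].\label{smarr2}
\end{align}
In particular $T^+S^+=T^-S^-$ whenever $k=0$ and $\varpi\ne0$.

\subsection{The central charges}
Let $\varpi\neq0$, so that $\beta_+$ and $\beta_-$ form a basis. By (\ref{Bhor}), $B(\beta_\pm,\beta_\pm)=-\pi k/6$. Only one component of $B$ is left, and we write
\be\label{cdef}
B(\beta_+,\beta_-)=-\frac{\pi}{3}\,c,\qquad c_{L}=c+\frac k2,\qquad c_R=c-\frac k2 .
\ee
The temperatures of the thermodynamics method are \cite{CZZZ}
\be\label{TLR}
T_{L}=\frac{T^-+T^+}{\varpi},\qquad T_{R}=\frac{T^--T^+}{\varpi}.
\ee
We insert $\eta=-(T^+\beta_++T^-\beta_-)/\varpi$ into $S^\pm=2\pi B(\beta_\pm,\eta)$ and into (\ref{J}). This gives
\be\label{cardy}
S^\pm=\frac{\pi^2}{3}\,(c_LT_L\pm c_RT_R),\qquad J=\frac{\pi^2}{6}\,(c_LT_L^2-c_RT_R^2).
\ee
The first equation is the one by which the method defines its central charges. These are therefore the numbers in (\ref{cdef}), and
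\be\label{anomaly}
c_L-c_R=k
\ee
for every regular solution with $\varpi\ne0$. The reflection $\varphi\to-\varphi$ reverses the signs of $\varpi$, $J$, $k$ and $c$. When quoting values we take $\varpi>0$.

\subsection{Constancy of the central charges}
So far $c$ could depend on the mass, the angular momentum or any hair. We show that it does not, by writing it as an action and varying it.

Take a connected family with $\varpi\ne0$. The calculation is local, so we unwrap $\varphi$. For each member we use linear coordinates with $\prt_1=\beta_+$ and $\prt_2=\beta_-$, and the radial coordinate $\sigma=(\rho-\rho_-)/(\rho_+-\rho_-)$. Then
\be\label{cell}
ds^2=\lambda_{ij}\,dy^idy^j-\frac{n^2\,d\sigma^2}{\det\lambda_{ij}},\qquad n=\epsilon_{1\sigma2}=-\frac{\varpi\,(\rho_+-\rho_-)}{T^+T^-}.
\ee
Let a dot denote $d/d\sigma$. We put $Y=(\lambda_{11},\lambda_{12},\lambda_{22})$ and $W=[Y,\dot Y,\ddot Y]$, where the bracket is the determinant of three vectors. On metrics of this form the CS term reduces to a multiple of $W/n^2$, up to a total derivative \cite{Clement,MCL}. The reduced Lagrangian is
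\be\label{Lred}
\mathcal L=nL-\frac{k}{192\pi}\frac{W}{n^2}.
\ee
We also need one component of the Cotton tensor. From (\ref{ricci}) we find $C^\rho{}_\rho=-\frac12\varepsilon^{ab}\lambda'_{ac}R^c{}_b=\frac14{\rm tr}(XX'X'')$, which in the coordinates (\ref{cell}) reads
\be\label{Crr}
C^\sigma{}_\sigma=-\frac{W}{4n^3}.
\ee
Varying $n$ in (\ref{Lred}) reproduces this term of (\ref{eom}), which confirms the sign and normalization of (\ref{Lred}).

At $\sigma=1$ we have $\lambda_{11}=\lambda_{12}=0$, and at $\sigma=0$ we have $\lambda_{22}=\lambda_{12}=0$. Moreover
\be
\tilde\beta_+=\frac{\dot\lambda_{12}\prt_1-\dot\lambda_{11}\prt_2}{2n},\qquad
\tilde\beta_-=\frac{\dot\lambda_{22}\prt_1-\dot\lambda_{12}\prt_2}{2n},
\ee
and each of these vectors has norm $2\pi$ on its own horizon. Therefore
\be\label{ends}
\begin{aligned}
\sigma=1:&\quad \lambda_{22}\dot\lambda_{11}^2=16\pi^2n^2,\quad \tilde\beta_+\!\cdot\tilde\beta_-=4\pi^2\zeta_+,\quad \zeta_+\equiv\dot\lambda_{12}/\dot\lambda_{11},\\
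\sigma=0:&\quad \lambda_{11}\dot\lambda_{22}^2=16\pi^2n^2,\quad \tilde\beta_+\!\cdot\tilde\beta_-=4\pi^2\zeta_-,\quad \zeta_-\equiv\dot\lambda_{12}/\dot\lambda_{22}.
\end{aligned}
\ee

Consider the antisymmetric combination $Z=\iota_{\beta_-}Q[\beta_+]-\iota_{\beta_+}Q[\beta_-]$. Equation (\ref{dq}) gives $\dot Z=-n(2L+\mathcal E^i{}_i)$. The Cotton tensor is traceless, so (\ref{eom}) implies $\mathcal E^i{}_i=\frac{k}{24\pi}C^\sigma{}_\sigma$. With (\ref{Crr}) we get $\dot Z=-2\mathcal L$. The end values follow from (\ref{B}), (\ref{cdef}) and (\ref{ends}):
\be
Z(1)=-\frac{\pi c}{3}+\frac{\pi k}{6}\zeta_+,\qquad Z(0)=\frac{\pi c}{3}-\frac{\pi k}{6}\zeta_- .
\ee
Integrating, we find that $c$ is the on-shell action between the horizons,
\be\label{caction}
c=\frac3\pi\int_0^1\mathcal L\,d\sigma+\frac k4\,(\zeta_++\zeta_-).
\ee

Now let $\delta$ be a derivative along the family at fixed $(y^i,\sigma)$. We use (\ref{var}) and
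\be
\delta W=3[\delta Y,\dot Y,\ddot Y]+2[\delta Y,Y,\dddot Y]+\frac{d}{d\sigma}\Big([Y,\dot Y,\delta\dot Y]+2[Y,\delta Y,\ddot Y]\Big).
\ee
The bulk terms in $\delta\mathcal L$, including those with $\delta n$, vanish by the field equations. This leaves
\be\label{bdy}
\delta\int_0^1\mathcal L\,d\sigma=-\left[\Theta(\delta\Phi)(\beta_+,\beta_-)+\frac{k}{192\pi n^2}\Big([Y,\dot Y,\delta\dot Y]+2[Y,\delta Y,\ddot Y]\Big)\right]_0^1 .
\ee
After a constant rescaling, the Kruskal coordinates (\ref{kruskal}) are the same functions of $(y^i,\sigma)$ for all members of the family. So $\delta\Phi$, and with it the two-form $\Theta(\delta\Phi)$, is smooth at both bifurcation circles. One of the vectors $\beta_\pm$ vanishes on each circle, and the first term in (\ref{bdy}) is zero. The last term is zero because $\delta Y$ is parallel to $Y$ at both ends. By (\ref{ends}), the remaining determinant is
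\be
[Y,\dot Y,\delta\dot Y]_{\sigma=1}=16\pi^2n^2\,\delta\zeta_+,\qquad [Y,\dot Y,\delta\dot Y]_{\sigma=0}=-16\pi^2n^2\,\delta\zeta_- .
\ee
Thus $\delta\int\mathcal L\,d\sigma=-\frac{\pi k}{12}\,\delta(\zeta_++\zeta_-)$. This cancels the variation of the second term in (\ref{caction}), and we conclude that
\be\label{rigid}
\delta c_L=\delta c_R=0 .
\ee
\emph{Both central charges are constant on every connected family with $\varpi\neq0$.} This includes families along which the hair or the asymptotic behavior changes.

\subsection{The universality criterion}
Eliminating the temperatures from (\ref{cardy}) gives
\be\label{law}
c_R\,(S^++S^-)^2-c_L\,(S^+-S^-)^2=\frac{8\pi^2}{3}\,c_Lc_R\,J .
\ee
By (\ref{rigid}), this is a mass independent relation between the two entropies for any $k$. For $k=0$, (\ref{cardy}) gives the product itself:
\be\label{product}
S^+S^-=\frac{2\pi^2}{3}\,c\,J,\qquad c_L=c_R=6\,\frac{d}{dJ}\Big(\frac{S^+S^-}{4\pi^2}\Big).
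\ee
The second formula is the prescription of \cite{Chen,YG}. The first shows that the product is exactly linear in $J$ and depends on no other continuous parameter.

Differentiating (\ref{cardy}) at constant $c_{L,R}$, we find
\be\label{firstlaw}
T^+dS^++T^-dS^-=\varpi\,dJ .
\ee
Consider now a family on which the mass and the angular momentum are independent coordinates, with $dM=T^+dS^++\Omega^+dJ$. Where $\varpi\neq0$, (\ref{firstlaw}) gives the inner first law $dM=-T^-dS^-+\Omega^-dJ$. So $\prt_MS^\pm=\pm1/T^\pm$, and (\ref{smarr2}) yields
\be\label{dM1}
\frac{\prt(S^+S^-)}{\prt M}\Big|_J=\frac{\pi^2k}{3}\,\frac{(T^-)^2-(T^+)^2}{\varpi\,T^+T^-}.
\ee
The equality $T^+=T^-$ cannot hold on an open set. If it did, $T_R$ would vanish there, and by (\ref{cardy}) $J$ and $S^+$ would both be functions of $T_L$ alone. This contradicts $dS^+\wedge dJ=dM\wedge dJ/T^+\neq0$. Hence (\ref{dM1}) vanishes identically if and only if $k=0$.

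Suppose instead that $\varpi=0$ on an open set. Then (\ref{smarr1}) gives
\be\label{corot}
T^+S^+=-T^-S^-,
\ee
with the sign opposite to the one needed for universality. Equation (\ref{firstlaw}) still holds. For $k\neq0$ this is because (\ref{smarr2}) forces $T^+=T^-$, and so $S^-=-S^+$. For $k=0$ we use the result of \cite{IW} that, for any linearized solution, $\delta Q[\chi]-\iota_\chi\Theta$ is closed and integrates to $\pm T^\pm\delta S^\pm$ on the circle where $\chi=\chi_\pm$ vanishes. Here $\chi_+=\chi_-$, so Stokes' theorem gives $T^+\delta S^+=-T^-\delta S^-$. In both cases
\be\label{dM2}
\frac{\prt(S^+S^-)}{\prt M}\Big|_J=-\frac{2S^+}{T^-}.
\ee
This cannot vanish on an open set, since $\prt_MS^+\neq0$.

Equations (\ref{dM1}) and (\ref{dM2}), together with continuity, prove the criterion. \emph{In any theory (\ref{action}), consider a family of regular black holes parametrized by $M$ and $J$ and obeying the outer first law. Its entropy product is mass independent if and only if $k=0$ and the horizons do not corotate on any open subset of the family.}

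\section{Massive gravity theories}
We first compare the general results with known cases, and then give a corotating example.

\subsection{The BTZ black hole}
Take any theory (\ref{action}) with an AdS$_3$ vacuum of radius $\ell$, on which $L$ has the constant value $L_{\rm AdS}$. For the rotating BTZ quotient,
\be
\rho=\frac{r^2}{2},\qquad T^\pm=\frac{r_+^2-r_-^2}{2\pi\ell^2r_\pm},\qquad\Omega^\pm=\frac{r_\mp}{\ell r_\pm},
\ee
so that $n=-2\pi^2\ell^3$. The component $\lambda_{12}$ is linear in $\sigma$ and vanishes at both ends. It is therefore zero, and $W=\zeta_\pm=0$. Then (\ref{caction}) gives
\be\label{cBTZ}
c_{L,R}=-6\pi\ell^3L_{\rm AdS}\pm\frac k2 .
\ee
These are the central charges of the vacuum found in \cite{KL}. In TMG, $L_{\rm AdS}=-1/(4\pi G\ell^2)$ and $c_{L,R}=\frac{3\ell}{2G}(1\pm\frac1{\mu\ell})$. By (\ref{rigid}), the values (\ref{cBTZ}) hold on every connected family with $\varpi>0$ that contains this BTZ black hole.

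\subsection{The WAdS$_3$ black hole}
The warped black holes of NMG and MBI gravity have $k=0$ and $\varpi\neq0$, and their products in \cite{YG} are instances of (\ref{product}). GMMG provides a test with an anomaly and auxiliary fields. The horizon data given in \cite{YG} can be written in terms of two parameters $D_\pm$ as
\be
\begin{gathered}
T^\pm=\frac{(\nu^2+3)(D_+-D_-)}{8\pi\nu\ell D_\pm},\qquad \Omega^\pm=\frac{2}{\ell D_\pm},\\
S^\pm=\frac{\pi\ell}{4G}\Big[K_1D_\pm+\frac{\nu^2+3}{4\nu\mu\ell}(D_\pm-D_\mp)\Big],
\end{gathered}
\ee
where the warping $\nu$ and the constant $K_1$ depend on the couplings. Then $T_{L,R}=(\nu^2+3)(D_+\pm D_-)/(16\pi\nu)$, and (\ref{cardy}) gives
\be
c_L=\frac{6\ell\nu K_1}{G(\nu^2+3)},\qquad c_R=c_L+\frac{3}{\mu G}.
\ee
Both are independent of $D_\pm$. Their difference is the CS coefficient, which is $k=-3/(\mu G)$ in the orientation of \cite{YG}. This agrees with (\ref{anomaly}) and (\ref{rigid}).

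\subsection{The hairy black hole of NMG}
NMG has $k=0$ and
\be
16\pi G\,L=R-2\Lambda_0-\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big).
\ee
At $m^2=\Lambda_0=-1/(2\ell^2)$ it admits the solution \cite{BHT,OTT}
\be
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+r^2d\varphi^2,\qquad N^2=\frac{(r-r_+)(r-r_-)}{\ell^2}.
\ee
The asymptotic symmetry algebra has $c_L=c_R=3\ell/G$ \cite{OTT}. For $0<r_-<r_+$ both horizons are regular, with $\Omega^\pm=0$ and $T^\pm=(r_+-r_-)/(4\pi\ell^2)$. The Wald entropies are
\be
S^\pm=\frac{\pi r_\pm}{2G}\Big[1-\frac1{m^2}\Big(R^t{}_t+R^r{}_r-\frac34R\Big)\Big]_{r_\pm}=\pm\frac{\pi(r_+-r_-)}{2G},
\ee
where we used $R^t{}_t+R^r{}_r-\frac34R=-\frac14\prt_r^2N^2+\frac1{2r}\prt_rN^2$. This agrees with (\ref{corot}). The first law gives $M=(r_+-r_-)^2/(16G\ell^2)$, measured from the extremal solution, and so
\be
S^+S^-=-\frac{4\pi^2\ell^2}{G}\,M .
\ee
The product depends on the mass at $J=0$, although the central charges are equal. The inference in \cite{YG} from mass dependence to $c_L\ne c_R$ thus holds for $\varpi\neq0$, by section 3.3, but fails for corotating horizons.

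\section{Einstein-scalar gravity}
On a family that contains no BTZ black hole, $c$ need not be the central charge of the asymptotic region. We compare the two in the theory with $k=0$ and
\be
16\pi G\,L=R-\frac12\,\mathcal G_{IJ}(\phi)\,\prt\phi^I\!\cdot\prt\phi^J-2\mathcal V(\phi),
\ee
where $\mathcal G_{IJ}$ is positive definite and $\mathcal V$ is any smooth potential.

By (\ref{ricci}), the equations $R^a{}_b=2\mathcal V\delta^a_b$ read $X'^2+XX''=-4\mathcal V$. Since $X'^2=-\det\lambda'$ is a multiple of the identity, $X''$ is proportional to $X$. The factor is fixed by the equation $G^\rho{}_\rho=\frac14\Delta w-\mathcal V$, where $w=\mathcal G_{IJ}\phi^{I\prime}\phi^{J\prime}\geq0$. The Einstein equations are therefore equivalent to
\be\label{ES}
\lambda_{ab}''=-w\,\lambda_{ab},\qquad \Delta''=-8\mathcal V .
\ee

\subsection{A bound on the entropy product}
Consider a regular black hole with $T^\pm>0$. The entropies $S^\pm=\pi r_\pm/2G$ are positive, so (\ref{smarr1}) gives $\varpi J>0$. The horizons never corotate, and (\ref{product}) applies. We take $\varpi>0$.

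Let $f$ and $h$ be the solutions of $y''=-wy$ with
\be
f(\rho_+)=h(\rho_-)=0,\qquad f'(\rho_+)=h'(\rho_-)=1.
\ee
Their Wronskian is the constant $p=h(\rho_+)=-f(\rho_-)$. Every component of $\lambda$ solves the same equation. The function $\lambda(\chi_+,\chi_+)$ vanishes at $\rho_+$, so it is a multiple of $f$. It equals $\varpi^2r_-^2\neq0$ at $\rho_-$, so $p\neq0$. The function $\lambda(\chi_+,\chi_-)$ vanishes at both horizons and is therefore zero. Treating $\lambda(\chi_-,\chi_-)$ in the same way, we have
\be
\lambda(\chi_+,\chi_+)=-\frac{\varpi^2r_-^2}{p}\,f,\qquad \lambda(\chi_-,\chi_-)=\frac{\varpi^2r_+^2}{p}\,h .
\ee
The product of these two functions is $-\varpi^2\Delta$. Hence
\be\label{gamma}
\Delta=\gamma fh,\qquad \gamma=\Big(\frac{\varpi r_+r_-}{p}\Big)^2,\qquad T^\pm=\frac{\gamma p}{4\pi r_\pm},
\ee
and in particular $p>0$. From (\ref{cardy}),
\be\label{cgamma}
c=\frac{3\varpi S^+}{2\pi^2T^-}=\frac{3}{G\sqrt\gamma}.
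\ee

Now let the black hole be asymptotically AdS$_3$. We need only that the exterior extends to $\rho=\infty$ with no further horizon, and that $\mathcal V\to-1/\ell^2$ there. Then (\ref{ES}) gives $\Delta/\rho^2\to4/\ell^2$. Since $\Delta$ has no other zeros, $f>0$ for $\rho>\rho_+$ and $h>0$ for $\rho>\rho_-$. Both functions are concave where they are positive. So in the exterior
\be
0<f\le\rho-\rho_+,\qquad 0<h\le\rho-\rho_-,
\ee
and (\ref{gamma}) implies $\gamma\geq4/\ell^2$. We have proved that
\be\label{bound}
c\le\frac{3\ell}{2G},\qquad S^+S^-\le\frac{\pi^2\ell}{G}\,|J| .
\ee
Equality requires $h/\rho\to1$. As $h'$ starts from $1$ and does not increase, this forces $h'\equiv1$ and $w\equiv0$ for $\rho\geq\rho_-$. The scalars are then constant, so \emph{equality holds only for the BTZ black hole}.

The mechanism is focusing by scalar gradients, as in the four-dimensional analysis of \cite{GJN}. There the product can deviate in either direction, whereas here it can only decrease.

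\subsection{The black string}
The charged black string of \cite{HH} tests (\ref{rigid}) on a family whose members are locally inequivalent. In the Einstein frame, with its three-form flux traded for a potential, it has one scalar with $\mathcal G=1$ and
\be
\begin{gathered}
\mathcal V=-\frac{1}{\ell^2}\big(2e^{-\sqrt2\phi}-e^{-2\sqrt2\phi}\big),\qquad \phi=\sqrt2\ln s,\qquad \rho=\frac{\ell s^3}{6},\\
\lambda={\rm diag}\big(-s(s-s_+),\;s(s-s_-)\big),\qquad s_+s_-=1,\qquad s_+>1 .
\end{gathered}
\ee
These fields solve (\ref{ES}). We apply a boost before identifying $\varphi$, so that $r_->0$; this leaves $\Delta$ and $\gamma$ unchanged. The horizon values of $\phi$ depend on $s_+$. The slope of $s(s-s_\pm)$ at $\rho_\pm$ is $2/(\ell s_\pm)$, so $\gamma=4/(\ell^2s_+s_-)=4/\ell^2$. Thus $c=3\ell/2G$ for every $s_+$. This is the central charge of the vacuum at $\phi=0$, although the solutions are not asymptotically AdS$_3$.

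\subsection{The hairy AdS$_3$ black hole}
Scalar hair often destroys the inner horizon \cite{GLL}, so one may ask whether the strict inequality in (\ref{bound}) ever occurs. We construct solutions for which it does. Fix two couplings $0<\alpha_+<\alpha_-<\pi$ and define
\be
F_\pm(\phi)=\frac{\sin(\alpha_\pm-\phi)}{\sin\alpha_\pm},\qquad \Pi=F_+F_- .
\ee
We take one scalar with $\mathcal G=1$ and the potential
\be
\mathcal V=-\frac1{\ell^2}\Big(\Pi-\phi\,\Pi_\phi+\frac12\phi^2\,\Pi_{\phi\phi}\Big).
\ee
Since $\Pi_{\phi\phi\phi}=-4\Pi_\phi$, we have $\mathcal V_\phi=2\phi^2\Pi_\phi/\ell^2$. So $\phi=0$ is an AdS$_3$ vacuum of radius $\ell$, in which the scalar is massless. For any $b>0$ and $\vartheta>0$ there is a solution with $\phi=b/\rho$ and
\be\label{hairy}
\begin{aligned}
ds^2={}&-\frac{2\rho F_+}{\ell^2}\,(\cosh\vartheta\,dt-\ell\sinh\vartheta\,d\varphi)^2\\
&+\frac{2\rho F_-}{\ell^2}\,(\ell\cosh\vartheta\,d\varphi-\sinh\vartheta\,dt)^2+\frac{\ell^2\,d\rho^2}{4\rho^2F_+F_-}.
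\end{aligned}
\ee
To check this, note that $(\rho F_\pm)''=-\phi'^2\rho F_\pm$, and that $\Delta=4\rho^2\Pi/\ell^2$ obeys $\Delta''=-8\mathcal V$. This is (\ref{ES}). The scalar equation holds because $(\Delta\phi')'=4\phi^2\Pi_\phi/\ell^2=2\mathcal V_\phi$.

The horizons lie at $\rho_\pm=b/\alpha_\pm$. They are simple zeros of $\Delta$ at which $\lambda$ and $\phi$ are smooth, so the solution is regular. It has $r^2>0$ for all $\rho\ge\rho_-$. Put
\be
r_0^2=2b\,(\cot\alpha_+-\cot\alpha_-),\qquad q_\pm=\sqrt{\frac{\sin\alpha_\pm}{\alpha_\pm}}<1 .
\ee
At large $\rho$, $2\rho F_\pm=2\rho-2b\cot\alpha_\pm+O(1/\rho)$ and $\phi=O(r^{-2})$. The solution therefore obeys the Brown-Henneaux conditions, and the scalar does not contribute to the charges. These are the charges of a BTZ black hole with horizon radii $r_0\cosh\vartheta$ and $r_0\sinh\vartheta$:
\be
M=\frac{r_0^2\cosh2\vartheta}{8G\ell^2},\qquad J=\frac{r_0^2\sinh2\vartheta}{8G\ell}.
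\ee
The horizon data of (\ref{hairy}) are
\be
\begin{gathered}
r_+=q_+r_0\cosh\vartheta,\qquad r_-=q_-r_0\sinh\vartheta,\\
T^\pm=\frac{r_0^2}{2\pi\ell^2r_\pm},\qquad \Omega^+=\frac{\tanh\vartheta}{\ell},\qquad \Omega^-=\frac{\coth\vartheta}{\ell}.
\end{gathered}
\ee
They satisfy $dM=\pm T^\pm dS^\pm+\Omega^\pm dJ$, as well as (\ref{smarr1}) and (\ref{smarr2}). The entropy product and the central charge are
\be
S^+S^-=q_+q_-\,\frac{\pi^2\ell}{G}\,J,\qquad c=\frac{3\ell}{2G}\sqrt{\frac{\sin\alpha_+\sin\alpha_-}{\alpha_+\alpha_-}} .
\ee
The product is universal, but $c$ is smaller than the central charge $3\ell/2G$ of the asymptotic symmetry algebra. As the couplings vary, $c$ takes every value in $(0,3\ell/2G)$. Each of these theories also contains the BTZ family, with the same boundary conditions and $c=3\ell/2G$. Universality alone therefore does not ensure that the thermodynamics method returns the asymptotic central charge.

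\section{Summary and Conclusions}
We have derived the thermodynamics method for all regular stationary axisymmetric black holes with two horizons in the theories (\ref{action}). When the horizons do not corotate, the entropies and the angular momentum take the form (\ref{cardy}). The difference $c_L-c_R$ is the CS coefficient, and the mean of $c_L$ and $c_R$ is the action (\ref{caction}), which is constant on connected families. The entropy product is universal exactly when there is no anomaly and no corotation. This answers the question of \cite{CDGK} for such black holes. With an anomaly, (\ref{law}) replaces the product formula.

The two conclusions drawn from examples in \cite{YG} now have precise hypotheses. Mass dependence implies $c_L\neq c_R$ provided that $\Omega^+\neq\Omega^-$. The method returns the central charges of an AdS$_3$ vacuum provided that the family contains one of its BTZ black holes. Sections 4.3 and 5.3 show that neither statement holds unconditionally. In Einstein-scalar gravity, hair on an asymptotically AdS$_3$ black hole always lowers the product at given $J$.

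Our results assume that a regular inner horizon exists and that the matter shares both symmetries. They do not cover degenerate horizons, or corotating horizons at different electric potentials such as those of the charged BTZ black hole. They are also statements about classical gravity. Whether the smaller central charge of section 5.3 belongs to a Virasoro algebra acting on the interior remains open.

\end{document}
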